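# Fully Dynamic Bin Packing with Optimal Worst-Case Migration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm for bin packing under insertions and deletions, with asymptotic ratio $1+\varepsilon$ and worst-case migration factor $O(1/\varepsilon)$. This matches the known lower bound and improves the bound $O(\varepsilon^{-4}\log(1/\varepsilon))$ of Berndt, Jansen and Klein. The additive term also improves, from $O(\varepsilon^{-1}\log(1/\varepsilon))$ to $O(\varepsilon^{-\eta})$ for any fixed $\eta>0$. We further prove that migration $O(1/\varepsilon)$ is impossible with additive term $\varepsilon^{-o(1)}$.

## 1. Introduction

Items $x$ with sizes $s(x)\in(0,1]$ are inserted and deleted online, starting from the empty set. After every update, the algorithm must hold a packing of the current set $I$ into unit bins. Only nonempty bins are counted.

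The *migration* of an update is the total size of the items that change bins. An algorithm has *migration factor* $\gamma$ if every insertion or deletion of an item $x$ causes migration at most $\gamma\,s(x)$. This is a worst-case requirement: unused budget cannot be saved for later updates.

### Previous results

The following results concern asymptotic ratio $1+\varepsilon$.

- For insertions only, Epstein and Levin [5] obtained migration $2^{\mathrm{poly}(1/\varepsilon)}$. Jansen and Klein [8] improved this to $O(\varepsilon^{-4})$.
- Berndt, Jansen and Klein [2] gave a fully dynamic algorithm with migration $O(\varepsilon^{-4}\log(1/\varepsilon))$. It uses $(1+\varepsilon)\mathrm{OPT}+O(\varepsilon^{-1}\log(1/\varepsilon))$ bins and repacks items from $O(\varepsilon^{-3}\log(1/\varepsilon))$ bins per update. For insertions only, their migration factor is $O(\varepsilon^{-3}\log(1/\varepsilon))$.
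- They also proved that migration factor $\gamma$ forces asymptotic ratio at least $1+1/(6\lceil\gamma\rceil+5)$, even without deletions [2, Theorem 1]. Thus migration $\Omega(1/\varepsilon)$ is necessary.
- Feldkord, Feldotto, Gupta, Guruganesh, Kumar, Riechers and Wajc [6] obtained *amortized* migration $O(1/\varepsilon)$ with additive term $O(\varepsilon^{-2})$. They also extended the lower bound to the amortized model. A single update of their algorithm may repack the whole instance.

To our knowledge, the bounds of [2] are the best previous worst-case bounds.

### New results

Logarithms are to base 2 unless indicated otherwise.

**Theorem 1.** Let $0<\varepsilon\le1/2$, and let $r$ be an integer with $1\le r\le\log(1/\varepsilon)$. There is a deterministic fully dynamic algorithm that always uses at most
$$(1+\varepsilon)\mathrm{OPT}(I)+O\big(r\,\varepsilon^{-1/r}\log^2(1/\varepsilon)\big)$$
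bins and has worst-case migration factor $O(r/\varepsilon)$. Each update repacks items from $O(r/\varepsilon^2)$ bins. It takes time polynomial in $|I|$, $1/\varepsilon$ and the bit length of the sizes.

All hidden constants are absolute. For the running time, sizes are encoded as integers over a common bin capacity.

Taking $r=2$ gives the optimal migration factor $O(1/\varepsilon)$. It also improves on [2] in the additive term and in the number of repacked bins. Taking $r=\lfloor\log(1/\varepsilon)\rfloor$ gives additive term $O(\log^3(1/\varepsilon))$ with migration $O(\varepsilon^{-1}\log(1/\varepsilon))$. We do not optimize the running time, which in [2] is linear in $|I|$ for fixed $\varepsilon$.

Our second result shows that some dependence of the migration factor on $r$ is unavoidable.

**Theorem 2.** There is an absolute constant $D_*$ with the following property. Let $h\ge1$ and $D\ge\max(h,D_*)$ be integers, and let $0<\varepsilon\le D^{-200^{h+1}}$. Every deterministic algorithm that always uses at most $(1+\varepsilon)\mathrm{OPT}+D$ bins has migration factor at least $10^{-7}h/\varepsilon$. This holds even for insertions only and with unlimited computation.

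**Corollary 3.** Migration $O(1/\varepsilon)$ is achievable with additive term $O(\varepsilon^{-\eta})$ for every fixed $\eta>0$, but not with additive term $\varepsilon^{-o(1)}$. An additive term polylogarithmic in $1/\varepsilon$ requires migration $\Omega(\varepsilon^{-1}\log\log(1/\varepsilon))$.

*Proof.* For the upper bound, take a constant $r>1/\eta$. If the additive term is $\varepsilon^{-o(1)}$, then Theorem 2 applies with any fixed $h$ once $\varepsilon$ is small enough. If $D=\lceil\log^c(1/\varepsilon)\rceil$ with $c\ge1$, take $h=\lfloor\log_{200}(\log(1/\varepsilon)/\log D)\rfloor-1$. ∎

### Approach and credit

The amortized algorithm of [6] repacks periodically. We spread each repacking over many updates, as in the standard global rebuilding technique for data structures. There are two obstacles.

First, the packing must remain near-optimal during the rebuilding. Section 3 shows how to pass between any two packings of large items using few moves and few extra bins. It uses iterated rounding in the style of Karmarkar and Karp [9] and Bohus [3]; see [4] for the link between bin packing and discrepancy. Its merging schedule resembles that of Bentley and Saxe [1].

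Second, a tiny update cannot pay for moving a much larger item. From [2] we take the ideas of keeping small items in sorted queues, and of placing the largest small items beside the large items. We add a capacity estimate that changes slowly, and we group tiny items into interchangeable boxes. As a result, the costs for large and small items add rather than multiply.

The lower bound inserts small items to force a rearrangement of big ones, as in [6]. It then adds up costs over many time scales, in the spirit of Fredman and Saks [7].

## 2. Preliminaries

Write $s(J)$ for the total size of a set $J$. In Sections 2–6, $\delta=2^{-L}$, where $L$ is an integer larger than a suitable absolute constant, and $1\le r\le L$. Put
$$g=\lceil L/r\rceil,\qquad A=r2^gL^2,\qquad \rho=\frac{1+\delta}{1-\delta}.$$
An item is *large* if its size exceeds $\delta$, and *small* otherwise. We use three facts.

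**(F1)** Next Fit packs any set $J$ online into at most $2s(J)+1$ bins.

**(F2)** A deterministic polynomial-time algorithm packs any instance into $\mathrm{OPT}+O(\log^2(\mathrm{OPT}+1))$ bins [9]. This is at most $(1+O(\delta))\mathrm{OPT}+O(L^2)$, as one sees by treating $\mathrm{OPT}\le\delta^{-2}$ and $\mathrm{OPT}>\delta^{-2}$ separately.

**(F3)** Suppose items of size at most $u$ are laid end to end on a line. Those whose right endpoints lie in an interval of length $d$ have total size at most $d+u$.

## 3. Transforming one packing into another

**Proposition 4.** Let $P$ and $Q$ be packings of the same set of large items, each using at most $N$ bins. In polynomial time one can find a sequence of single-item moves that transforms $P$ into $Q$, up to renaming bins, such that:

- each item moves at most $8r$ times;
- every intermediate packing is feasible and uses at most $(1+O(\delta))N+O(A)$ bins.

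A large item $x$ has *class* $j\in\{0,\dots,L-1\}$ if $2^{-j-1}<s(x)\le2^{-j}$. Its *weight* is then $2^{-j}$. The items of a bin have total weight at most 2. For a bin or a family of bins $\mathcal B$, let $F_{\mathcal B}(t)$ be the total weight of its items of size at least $t$.

**Lemma 5 (halving).** A family $\mathcal B$ of $n\le2^k$ bins can be split in polynomial time into parts of $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ bins, so that each part $\mathcal B'$ satisfies
$$|F_{\mathcal B'}(t)-\tfrac12F_{\mathcal B}(t)|\le9k+14\qquad\text{for all }t.$$

*Proof.* Start with $y_B=1/2$ for every bin $B$. Coordinates that reach 0 or 1 are frozen.

Suppose $f\ge8$ coordinates are fractional. Sort the items of these $f$ bins by nonincreasing size. Cut the list greedily into groups of weight in $[8,9)$, allowing the last group to be lighter. There are at most $f/4+1$ groups.

Consider the polytope in $[0,1]^f$ defined by preserving $\sum_By_B$ and, for each group $G$, the sum $\sum_B y_B\,\mathrm{weight}(B\cap G)$. It is defined by at most $f/4+2\le f/2$ equations. Move $y$ to a vertex, which has at most $f/2$ fractional coordinates.

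The items of size at least $t$ consist of whole groups and part of at most one further group. Hence this step changes $\sum_By_BF_B(t)$ by at most 9.

After at most $k$ steps, at most seven coordinates are fractional. Round them so that $\sum_B y_B=\lceil n/2\rceil$. This changes each sum $\sum_By_BF_B(t)$ by at most 14. The bins with $y_B=1$ form the first part. The complementary part has the same absolute error. ∎

*Proof of Proposition 4.* Assume that the item set is nonempty. Pad $P$ and $Q$ with empty bins so that each has exactly $N$ bins. We will build $Q$ in fresh physical bins.

**The tree.** Take a complete binary tree of height $h=\lceil\log N\rceil$, with $P$ and $Q$ at the root. Split both recursively by Lemma 5, always sending the larger parts to the left child.

A node $v$ of height $k$ receives families $P_v$ and $Q_v$ with $|P_v|=|Q_v|\le2^k$. Let $J_v$ be the set of items originally in $P_v$, and put
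$$d_v=\max_t|F_{P_v}(t)-F_{Q_v}(t)|.$$
At the root $d_v=0$. If $v$ has height $k$ and parent $u$, then $d_v\le d_u/2+18k+46$. Downward induction gives
$$d_v\le36k+128.\tag{1}$$

**A target assignment for each node.** Regard each item of $Q$ as a *slot* of the same size in its bin. A slot can hold one item that is no larger than the slot.

Fix a node $v$ of height $k$ and a class $j$. Let $a_1\ge a_2\ge\cdots$ be the sizes of the class-$j$ items of $J_v$. Let $b_1\ge b_2\ge\cdots$ be the sizes of the class-$j$ slots of $Q_v$.

The weight of the class-$j$ items above a threshold is a difference of two values of $F$. So, for every $t$, the numbers of terms that are at least $t$ in the two sequences differ by at most $q=\lfloor2^{j+1}d_v\rfloor$. Consequently, whenever $a_{q+i}$ exists, $b_i$ exists and $b_i\ge a_{q+i}$. Assign item $q+i$ to slot $i$.

The unassigned items have total size at most $2d_v$ in each class. By (F1) and (1), all of them fit into $O(L(k+1))$ fresh *overflow bins of $v$*. Give each of these items a slot of its own size there.

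Every item of $J_v$ now has a distinct target slot for $v$. At the root we instead assign each item to its own slot in $Q$, so the root has no overflow bins.

**The schedule.** Let $K=2rg$, so that $2L\le K\le4L$. Mark the root and all nodes whose heights lie in $\{0,g,2g,\dots,K\}$. Process the marked nodes in postorder. Processing $v$ means moving the items of $J_v$ to their target slots for $v$.

At that time, no item outside $J_v$ occupies one of these slots. Indeed, such an item is either still in its original bin, or in a target slot of a node whose subtree is disjoint from that of $v$.

We process $v$ using one spare bin. If some misplaced item has a vacant target slot, move it there. Otherwise, move one misplaced item to the spare bin.

In the latter case the spare bin is empty. The distinct target slots of the misplaced items are all occupied, necessarily by misplaced items, so by counting every misplaced item is in a slot.

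Each item of $J_v$ moves at most twice while $v$ is processed. There are at most $2r+2$ marked heights, so each item moves at most $4r+4\le8r$ times in total. The final packing is $Q$.

**The number of bins.** Exactly $N$ leaves have one bin of $P$ and one bin of $Q$. The $Q$-bin is empty before the leaf is processed, and the $P$-bin is empty afterwards. So at most $N+1$ of these bins are nonempty at any time.

The overflow bins of $v$ can be nonempty only from the start of processing $v$ until its nearest marked proper ancestor is finished. At any marked height below $\min(K,h)$, postorder ensures that all nodes in this state descend from one node at the next marked height. There are therefore at most $2^g$ of them.

If $K<h$, there are also $2^{h-K}\le2\delta^2N$ nodes of height $K$. Every marked node has $O(L^2)$ overflow bins. Including the spare bin, the total is at most
$$N+2+O(L^2)\,(2r2^g+2\delta^2N)=(1+O(\delta))N+O(A).\qquad∎$$

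## 4. Large items

**Lemma 6.** For large items alone, there is a fully dynamic algorithm with migration factor $9r/\delta$ that uses at most $(1+O(\delta))\mathrm{OPT}+O(A)$ bins.

*Proof.* The algorithm works in phases. At the start of a phase, let $J_0$ be the current set and $P$ its packing. Compute a packing $Q$ of $J_0$ by (F2). Compute a *script* of moves from $P$ to $Q$ by Proposition 4. The moves of the script have total size at most $8r\,s(J_0)$.

Handle an update on $x$ as follows.

1. If $x$ is inserted, pack it by Next Fit into fresh *side bins* belonging to this phase. If $x$ is deleted, remove it, but let the script and Next Fit continue to treat it as present.
2. Execute script moves until their total size in this update is at least $8r\,s(x)/\delta$, or until the script is finished.
3. If the script is finished, forget all deleted items and start a new phase.

Since $s(x)>\delta$, the migration is at most $8r\,s(x)/\delta+1\le9r\,s(x)/\delta$.

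All updates of a phase except the last execute their full quota of moves. Hence the total size $U$ of the updates in a phase satisfies
$$U\le\delta s(J_0)+1\le\delta\,\mathrm{OPT}(J_0)+1.$$
By (F1), there are at most $2U+1$ side bins. Also by (F1), every item set $J$ occurring in the phase satisfies $|\mathrm{OPT}(J)-\mathrm{OPT}(J_0)|\le2U+1$. In particular,
$$\mathrm{OPT}(J_0)\le(1+O(\delta))\mathrm{OPT}(J)+O(1).\tag{2}$$

At the end of the phase, the number of bins is at most
$$|Q|+2U+1\le(1+O(\delta))\mathrm{OPT}(J)+O(L^2).$$
This bound does not depend on $P$, so errors do not accumulate across phases.

Thus every phase starts with $\max(|P|,|Q|)\le(1+O(\delta))\mathrm{OPT}(J_0)+O(L^2)$. Proposition 4, the bound on the side bins, and (2) give the claim throughout the phase. ∎

Let $J$ be the current set of large items, and let $\Lambda$ be the number of bins used by this algorithm. We need an upper estimate of $\Lambda$ that changes slowly.

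**Lemma 7.** One can maintain a number $Z\ge1$ such that
$$\Lambda\le Z\le(1+O(\delta))\mathrm{OPT}(J)+O(A),$$
and an update on a large item $x$ changes $Z$ by at most $8s(x)$.

*Proof.* By Lemma 6, $\Lambda\le a\,\mathrm{OPT}(J)+b$, where $a=1+c\delta\le2$ and $b=cA$ for an absolute positive integer $c$. Define the target $T=a(\Lambda+1)+b$. Initially set $Z=T$. After an update on $x$, replace $Z$ by the point of $[Z-8s(x),Z+8s(x)]$ nearest to the new $T$.

For the analysis only, define
$$\Phi(J)=1+\min_{J'\subseteq J}\big(\mathrm{OPT}(J')+2s(J\setminus J')\big).$$
By (F1), $\mathrm{OPT}(J)\le\Phi(J)\le\mathrm{OPT}(J)+1$. Directly from the definition, $\Phi(J)\le\Phi(J\cup\{x\})\le\Phi(J)+2s(x)$.

Put $Z^-=a\Phi+b$ and $Z^+=a(Z^-+1)+b$. Since $\mathrm{OPT}(J)\le\Lambda$, we have
$$\Lambda\le Z^-\le T\le Z^+.$$
An update changes each of $Z^-$ and $Z^+$ by at most $8s(x)$. Moreover,
$$\min\big(T,\,Z_{\rm old}+8s(x)\big)\le Z_{\rm new}\le\max\big(T,\,Z_{\rm old}-8s(x)\big).$$
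By induction, $Z^-\le Z\le Z^+$ at all times. This gives the claim. ∎

## 5. Small items

The next lemma is a version of the queue structure of [2, Section 4.1]. We give a self-contained construction.

**Lemma 8.** A dynamic set $S$ of small items can be kept in at most $\rho\,s(S)+1$ bins with migration factor $20/\delta$.

*Proof.* Put $M=1/\delta$, $w=1-\delta$ and $H=Mw$. Sort the items by nonincreasing size, breaking ties by arrival time. Partition the list into nonempty consecutive *runs*.

Each run $R$ has an *offset* $o(R)\ge0$ that is smaller than the size of its first item. The *position* of an item $y\in R$ is
$$p(y)=s(\text{items of $R$ up to and including }y)-o(R)>0.$$
The *length* $\ell(R)$ is the position of the last item. Each run has its own bins, numbered $1,2,\dots$, and $y$ lies in bin $\lceil p(y)/w\rceil$. By (F3), each bin has load at most $w+\delta=1$.

We maintain the invariant that every run has length at most $3H$, and every run except the last has length greater than $H$. There are then at most $s(S)/H+1$ runs. The number of bins is at most
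$$s(S)/w+s(S)/H+1=\rho\,s(S)+1.$$

*Insertion of $x$.* Add $x$ to the run of its predecessor, or to the first run if it has no predecessor. If the list was empty, create a run with offset 0. The offset remains valid. The positions of the later items in the run increase by $s(x)$.

*Deletion of $x$ from $R$.* Remove $x$. If it was the first item of $R$, reset the offset to 0. The positions of the later items in $R$ decrease by a common amount of at most $s(x)$. If $R$ becomes empty, discard it; this can happen only to the last run.

*Merging.* Suppose that after a deletion, $R$ is not the last run and $\ell(R)\le H$. Then $\ell(R)>H-s(x)$, and $R$ uses only its first $M$ bins. Append the next run $R'$ to $R$. Keep the offset of $R$, and rename bin $i$ of $R'$ as bin $M+i$.

An item of $R'$ with old position $p$ now sits in the bin corresponding to position $H+p$. Its correct new position is $H+p+d$, where
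$$d=\ell(R)-H+o(R').$$
All items of $R'$ have size at most $s(x)$, so $0\le o(R')<s(x)$. Hence $|d|\le s(x)$. The merged run has length greater than $\ell(R')$ and at most $4H+\delta$.

*Splitting.* Suppose an insertion or a merge produces a run of length greater than $3H$. Cut it after the last item whose position is at most $2H$. The first part has length $\ell_1\in(2H-\delta,2H]$.

Give the second part the offset $2H-\ell_1$, which is smaller than the size of its first item. Its positions decrease by exactly $2H$, so it can keep its physical bins, renumbered. No item moves, and both parts have length in $(H,3H]$. The invariant is restored.

*Cost.* An update involves at most two shifts. In each shift, consecutive items of size at most $s(x)$ change position by a common amount of absolute value at most $s(x)$. All positions lie in $(0,5H]$, so there are at most $5M$ bin boundaries to cross. By (F3), the items crossing one boundary have total size at most $2s(x)$. The migration is therefore at most $20M\,s(x)$. ∎

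We record two properties of this construction.

**(L1)** An update on $x$ moves only items in a block of total size at most $5M$ that immediately follows $x$ in the sorted list.

**(L2)** A block of consecutive items of total size $O(M)$ meets $O(1)$ runs, and hence $O(M)$ bins.

## 6. Proof of Theorem 1

Write $I=J\cup S$, where $J$ contains the large items and $S$ the small ones. Run Lemmas 6 and 7 on $J$. Call the bins of that algorithm *virtual*, and put $\gamma=9r/\delta$.

### 6.1 The packing

Maintain a *pool* of exactly $\lceil Z\rceil$ physical bins, some of which may be empty. Each nonempty virtual bin is hosted by a different pool bin.

Define
$$W=\max\left\{0,\ \frac{(1-\delta)Z-s(J)-\delta}{\rho}\right\}.$$
Sort $S$ as in Section 5. Let $X$ be the longest prefix with $s(X)\le W$, and let $Y=S\setminus X$. The small items are packed as follows.

- The items of $Y$ are kept outside the pool, using Lemma 8.
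- The items of $X$ of size at most $\delta^2$ are kept in *boxes* of capacity $\delta$. For this we use a second copy of Lemma 8, scaled by $\delta$.
- A *piece* is either a nonempty box, counted at its full size $\delta$, or an item of $X$ of size greater than $\delta^2$. Pieces are placed in the pool wherever they fit.

**There is always room for a piece.** If there are any pieces, then $W>0$. By Lemma 8, the pieces have total size at most
$$\rho\,s(X)+\delta\le(1-\delta)Z-s(J).$$
Thus, whichever pieces have already been placed, the average load of the pool bins is at most $1-\delta$. Some pool bin has room for any remaining piece.

**The number of bins.** If $Y$ is empty, we use at most $\lceil Z\rceil$ bins. Otherwise $s(X)>W-\delta$, and the number of bins is at most
$$\lceil Z\rceil+\rho\,s(Y)+1\le Z+2+\rho\big(s(S)-W+\delta\big)\le\rho\,s(I)+\delta Z+3.$$
In both cases, Lemma 7 bounds the number of bins by
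$$(1+O(\delta))\mathrm{OPT}(I)+O(A).\tag{3}$$

### 6.2 Updates

**Claim.** In an update on $x$, the other items that switch between $X$ and $Y$ are consecutive in the sorted order and have total size at most $10s(x)$.

*Proof.* An item lies in $X$ exactly when its prefix sum in $S$ is at most $W$.

If $x$ is large, the prefix sums do not change, and $W$ changes by at most $9s(x)$. By (F3), the switching items have total size at most $9s(x)+\delta\le10s(x)$.

If $x$ is small, $W$ does not change. Only the items after $x$ change their prefix sums, all by the same amount $\pm s(x)$. These items have size at most $s(x)$, so (F3) gives the bound $2s(x)$.

In both cases the switching items form a consecutive block. ∎

An update on $x$ is performed in four steps.

1. If $x$ is large, update the virtual packing and $Z$. In either case, recompute $W$, $X$ and $Y$.

2. Apply the required deletions and insertions, one at a time, to the two copies of Lemma 8. Remove from the pool all pieces that no longer exist.

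3. If $x$ is large, update the pool as follows.
   - Virtual bins that are nonempty both before and after the update keep their hosts. All other hosts are released.
   - Resize the pool to $\lceil Z\rceil$ bins, by adding empty bins or removing bins that are not hosts. Then give hosts to the newly nonempty virtual bins. Both operations are possible because $\Lambda\le Z$.
   - Put all large items into their hosts.
   - Evict all pieces from removed bins. From each overloaded bin, evict pieces one at a time until its load is at most 1.

4. Place all new and evicted pieces in the pool. By Section 6.1, this needs no further moves.

**Migration.** The operations in step 2 concern $x$ and the switching items, and have total size at most $21s(x)$. By Lemma 8, the items that switch sides, change boxes, or change bins outside the pool have total size $O(s(x)/\delta)$. For a small update, nothing else moves.

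For a large update, there are three further costs.

- Large items of total size at most $\gamma s(x)$ move.
- At most eight bins leave the pool, since $Z$ changes by at most 8. Their pieces have total size at most $8\le8s(x)/\delta$.
- Suppose an overloaded bin received large items of total size $u$. Then $u>\delta$, and the overload is at most $u$. The pieces evicted from this bin have total size less than $u+\delta<2u$. Over all bins, this is at most $2(\gamma+1)s(x)$.

The migration factor is therefore $O(\gamma+1/\delta)=O(r/\delta)$.

**The number of repacked bins.** At most $\gamma/\delta$ large items move. At most $\gamma/\delta+1$ bins are overloaded, and at most eight are removed. At most $10/\delta^2$ switching items have size greater than $\delta^2$.

It remains to consider the two copies of Lemma 8. Let $\kappa\in\{1,\delta\}$ be the capacity used by one copy, and note that $M\kappa\ge1$. All operations on this copy concern $x$ or a single consecutive block of total size at most 10. By (L1), the items that move or leave lie in $O(1)$ blocks of the old list, each of total size $O(M\kappa)$. By (L2), they come from $O(M)$ bins or boxes.

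In total, items are taken from $O(r/\delta^2)$ bins.

**Running time.** By (2), the initial set of the current phase has $O((|I|+1)/\delta)$ items. Both (F2) and Proposition 4 take polynomial time, and the other steps are elementary. The offsets and $Z$ remain integer multiples of $\delta^2/B$, where $B$ is the common denominator of the sizes. Their denominators therefore do not grow over time.

Finally, choose $\delta=\Theta(\varepsilon)$ to be a power of two with $\delta\le\varepsilon$, small enough that the leading factor in (3) is at most $1+\varepsilon$. Then $r\le L$ and $A=O(r\varepsilon^{-1/r}\log^2(1/\varepsilon))$. This proves Theorem 1. ∎

## 7. Proof of Theorem 2

We construct items with two very different near-perfect packings. Inserting small items forces a substantial change from one kind of packing towards the other. We then show that this change incurs a separate cost at each of $h$ scales.

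Throughout, $D_*$ is a sufficiently large absolute constant.

### 7.1 Graphs and edge labels

We use the following result of Marcus, Spielman and Srivastava [10]. For every $d\ge3$, there is an infinite sequence of $d$-regular bipartite graphs that starts with $K_{d,d}$, in which each graph is a 2-lift of its predecessor and has second largest eigenvalue at most $2\sqrt{d-1}$.

Take $d=36$. These graphs are simple, have $72\cdot2^j$ vertices for $j\ge0$, and satisfy $\lambda_2<12$. For a vertex set $U$ in such a graph on $n$ vertices, let $\partial U$ be the set of edges leaving $U$. The standard spectral bound $|\partial U|\ge(36-\lambda_2)|U|(n-|U|)/n$ gives
$$|\partial U|>12|U|\qquad\text{if }0<|U|\le n/2.\tag{4}$$

Let $z$ be a real function on the vertices whose support has size at most $n/2$. Integrating (4) over the level sets of $|z|$ gives
$$\sum_{uv\in E}|z(u)+z(v)|\ \ge\ \sum_{uv\in E}\big||z(u)|-|z(v)|\big|\ \ge\ 12\|z\|_1.\tag{5}$$

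A *star* is the set of 36 edges at a vertex. It is a *left* or *right* star according to the side of that vertex.

**Lemma 9.** Each of these graphs, with $m$ edges, has integer edge labels $f$ with $|f|\le m^{38}$, such that a multiset of 36 edges has label sum zero if and only if it is a star.

*Proof.* Orient all edges from left to right. Every circulation sums to zero on every star.

Conversely, suppose that every circulation sums to zero on a multiset of 36 edges with multiplicity vector $b$. Then $b(uv)=\varphi(v)-\varphi(u)$ for some integer vertex potential $\varphi$. Therefore
$$\sum_{j\in\mathbb Z}|\partial\{\varphi\ge j\}|=36.$$
A cut whose smaller side has one vertex contains 36 edges. If that side has two vertices, the cut contains at least 70 edges. If it has at least three, the cut contains more than 36 edges by (4). So exactly one term of the sum is nonzero, and $b$ is a star.

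Now let $f$ be a combination of the signed fundamental cycles of a spanning tree, with independent coefficients uniform in $\{1,\dots,m^{37}\}$. A fixed non-star multiset has sum zero with probability at most $m^{-37}$. There are at most $m^{36}$ multisets, so some choice works for all of them. Every choice satisfies $|f|\le m^{38}$. ∎

### 7.2 The instance

Put $D_i=D^{200^i}$ for $i\ge0$, and $\sigma=1000\varepsilon$. By hypothesis, $\varepsilon\le1/D_{h+1}$.

For $i=1,\dots,h$, choose a graph $G_i$ from the sequence with $n_i$ vertices, where
$$8D_{i-1}^4\le n_i<16D_{i-1}^4.$$
It has $18n_i\le D_{i-1}^5$ edges, so Lemma 9 gives labels $f_i$ with $|f_i|\le D_{i-1}^{190}$. Let $\pi_i:G_h\to G_i$ be the covering map. It maps left stars onto left stars and right stars onto right stars.

Give 18 right vertices of $K_{36,36}$ the value 1 and the other 18 the value 3. For an edge $e$ of $G_h$, let $q(e)$ be the value of the vertex below its right endpoint. Define
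$$s(e)=\frac1{36}+\sum_{i=1}^h\frac{f_i(\pi_ie)}{D_i}-\frac{\sigma q(e)}{36}.$$
Then $|s(e)-1/36|\le3D^{-10}$. In particular, $s(e)>1/37$.

Choose a multiple $N$ of $n_h$ with $D/\varepsilon\le N\le2D/\varepsilon$. Thus $1000D\le\sigma N\le2000D$. For each edge $e$ of $G_h$, insert $2N/n_h$ *big items* of type $e$ and size $s(e)$.

There are $36N$ big items, of total size $(1-2\sigma)N$. They have the following two packings into $N$ bins.

- The left stars leave free space $2\sigma$ in every bin.
- The right stars leave free space $\sigma$ in half of the bins and $3\sigma$ in the other half.

Let $R$ denote the number of the algorithm's bins whose big items form a right star of $G_h$. After inserting the big items, continue as follows.

- **Case 1: $R\ge N/3$.** Insert $N$ items of size $2\sigma$.
- **Case 2: $R<N/3$.** Insert $N/2$ items of size $3\sigma$.

In both cases $\mathrm{OPT}\le N$ throughout. The algorithm therefore uses at most $N+3D$ bins.

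Let $\gamma$ be its migration factor. We may assume $\gamma\le h/\varepsilon$, since otherwise we are done. Each insertion of the second stage then relocates at most $111\gamma\sigma\le111000h$ big items.

Consider only the big items, and serialize each update of the second stage. First move each relocated item to its own temporary bin. Then move each one to its destination. This gives a sequence of feasible packings connected by $T$ single-item moves, where
$$T\le2\cdot37\cdot\gamma\cdot2\sigma N=148\gamma\sigma N.\tag{6}$$

The *gap* of a bin containing big items is one minus their total size. At every point of the sequence, the sum of the gaps is at most
$$3D+111000h+2\sigma N\le D^2/2.\tag{7}$$

### 7.3 Levels

A bin is *full* if it contains 36 big items, which is the maximum possible. Assign levels to bins as follows.

- A bin with between 1 and 35 big items has level 0.
- A full bin $B$ has level $i$ if $i$ is the least index with $\sum_{e\in B}f_i(\pi_ie)\ne0$.
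- A full bin for which all $h$ sums vanish has level $h+1$ and is called *perfect*.

By Lemma 9, for $1\le i\le h$, a bin of level greater than $i$ projects to a star of $G_i$. The perfect bins are exactly the stars of $G_h$.

A bin of level 0 has gap at least $1/37\ge1/(2D_0)$. For a bin of level $i\in\{1,\dots,h\}$, the absolute value of the gap is at least
$$\frac1{D_i}-36\sum_{j>i}D_{j-1}^{-10}-3\sigma\ \ge\ \frac1{2D_i}.$$
Gaps are nonnegative, so (7) implies
$$\#\{\text{bins of level at most }i\}\le D^2D_i\le D_i^3\le N/100\qquad(0\le i\le h).\tag{8}$$

We next show that $R$ changes substantially during the second stage.

In Case 1, the final instance has total size $N$. The total free space in the algorithm's bins is thus at most $3D$. Every right star retains free space at least $\sigma$, because the added items have size $2\sigma$. At the end, therefore, $R\le3D/\sigma\le0.003N$.

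In Case 2, the final free space is at most $3D+\sigma N/2$. Every left star retains free space $2\sigma$, so there are at most $0.26N$ left stars. At least $N$ bins contain big items, and by (8) at most $0.01N$ of them are imperfect. At the end, therefore, $R\ge0.73N$.

For $1\le i\le h$, let $R_i$ be the number of bins of level greater than $i$ that project to a right star of $G_i$. By (8), $R\le R_i\le R+N/100$. In both cases we obtain
$$|R_i(\text{end})-R_i(\text{start})|\ge N/4.\tag{9}$$

### 7.4 The cost at each scale

A move destroys at most one full bin and creates at most one. Let $T_i$ count the creations and destructions of bins of level $i$. Then
$$\sum_{i=1}^hT_i\le2T.\tag{10}$$

Fix $i\in\{1,\dots,h\}$. Cut the move sequence into at most $T/\tau+1$ windows, each containing at most $\tau=2D_{i-1}^4$ moves.

Consider one window, and let $t$ be its contribution to $T_i$. For a vertex $v$ of $G_i$, let $z(v)$ be the net change in the number of bins of level greater than $i$ that project to the star of $v$. The support of $z$ has size at most $2\tau\le n_i/2$.

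For each edge $uv$ of $G_i$, the total number of items projecting to $uv$ is constant. The number of these items in bins of level greater than $i$ changes by $z(u)+z(v)$. This change must be compensated by bins of level $i$ and by bins of lower level. By (8), there are at most $D_{i-1}^3$ bins of lower level at each end of the window. Hence
$$\sum_{uv\in E(G_i)}|z(u)+z(v)|\le36\,(t+2D_{i-1}^3).$$
By (5), the absolute change in $R_i$ over the window is at most
$$\|z\|_1\le3t+6D_{i-1}^3.$$

Sum over all windows. Using (8), (9) and $D_{i-1}\ge h$, we get
$$\frac N4\le3T_i+6D_{i-1}^3\Big(\frac T\tau+1\Big)\le3T_i+\frac{3T}h+0.06N.$$
Summing over $i$ and using (10) gives $0.19\,hN\le9T$. Thus $T\ge hN/50$, and (6) yields
$$\gamma\ge\frac{h}{50\cdot148\,\sigma}\ge10^{-7}\,\frac h\varepsilon.$$
This proves Theorem 2. ∎

The exact trade-off for very small additive terms remains open. For example, with additive term $\log^4(1/\varepsilon)$, our results place the optimal migration factor between $\Omega(\varepsilon^{-1}\log\log(1/\varepsilon))$ and $O(\varepsilon^{-1}\log(1/\varepsilon))$.

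## References

1. J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *Journal of Algorithms* 1 (1980).
2. S. Berndt, K. Jansen and K.-M. Klein. Fully dynamic bin packing revisited. *Mathematical Programming* 179 (2020), 109–155. Numbering refers to arXiv:1411.0960.
3. G. Bohus. On the discrepancy of 3 permutations. *Random Structures & Algorithms* 1 (1990).
4. F. Eisenbrand, D. Pálvölgyi and T. Rothvoß. Bin packing via discrepancy of permutations. *ACM Transactions on Algorithms* 9 (2013).
5. L. Epstein and A. Levin. A robust APTAS for the classical bin packing problem. *Mathematical Programming* 119 (2009), 33–49.
6. B. Feldkord, M. Feldotto, A. Gupta, G. Guruganesh, A. Kumar, S. Riechers and D. Wajc. Fully-dynamic bin packing with little repacking. *ICALP 2018*, 51:1–51:24. See also Gupta, Guruganesh, Kumar and Wajc, arXiv:1711.02078.
7. M. Fredman and M. Saks. The cell probe complexity of dynamic data structures. *STOC 1989*.
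8. K. Jansen and K.-M. Klein. A robust AFPTAS for online bin packing with polynomial migration. *ICALP 2013*, 589–600. arXiv:1302.4213.
9. N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS 1982*.
10. A. W. Marcus, D. A. Spielman and N. Srivastava. Interlacing families I: Bipartite Ramanujan graphs of all degrees. *Annals of Mathematics* 182 (2015). arXiv:1304.4132.
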